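# Gaussian laws for Dirichlet L-functions at zeta zeros under GRH alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** The central limit theorem of Çiçek, Gonek and Kirila for $\sum a_j\log|L(\rho,\chi_j)|$, with $\rho$ running over the zeros of $\zeta$, assumes GRH, a non-coincidence hypothesis and a spacing hypothesis. We assume only GRH. For one or two $L$-functions we prove the predicted Gaussian lower bound up to an absolute constant. For any number of $L$-functions we give a necessary and sufficient condition for the full asymptotic. We also show that any linear combination of the $L(s,\chi_j)$ omits a given value at a third or more of the zeros, and that two distinct primitive $L$-functions share fewer than 65% of their zeros.

## 1. Introduction

We assume GRH for Dirichlet $L$-functions throughout. A proof of GRH has recently been announced (see [Li]), but we keep it as a hypothesis.

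Let $\chi_0,\dots,\chi_J$ be distinct primitive characters of conductors $q_0,\dots,q_J$, and put $L_j(s)=L(s,\chi_j)$. The trivial character is allowed, and the main case is $L_0=\zeta$. Let $\mathbb P_T$ and $\mathbb E_T$ denote the uniform probability and mean over the $N(T)$ zeros $\rho=\frac12+i\gamma$ of $L_0$ with $0<\gamma\le T$, counted with multiplicity. Put
$$\sigma_T=\sqrt{\tfrac12\log\log T},\qquad X_j=\frac{\log|L_j(\rho)|}{\sigma_T}\in[-\infty,\infty),\qquad X=(X_1,\dots,X_J).$$
Let $\mathcal N$ be the standard Gaussian measure on $\mathbb R^J$. Let $\eta_j(\gamma)$ be the distance from $\gamma$ to the nearest ordinate of a zero of $L_j$.

### Previous results

The main theorem of [CGK] states, for $L_0=\zeta$ and $0\ne\mathbf a\in\mathbb R^J$, that
$$\mathbb P_T\Big(\frac{\mathbf a\cdot X}{|\mathbf a|}\in[h_1,h_2]\Big)\longrightarrow\frac1{\sqrt{2\pi}}\int_{h_1}^{h_2}e^{-x^2/2}\,dx. \tag{1}$$
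(We omit terms with $a_j=0$, and do not count zeros at which the sum is undefined.) Besides GRH, that theorem assumes:

- $(\mathscr D)$: no $L_j$ with $j\ge1$ vanishes at any $\rho$;
- $(\mathscr H)$: $\lim_{\epsilon\to0}\limsup_{T\to\infty}\mathbb P_T(\eta_j\le\epsilon/\log T)=0$ for each $j\ge 1$.

Without these two hypotheses I know of no positive lower bound for the left side of (1). The known results concern non-vanishing only.

- Conrey, Ghosh and Gonek [CGG1] showed, conditionally, that at most $2/3$ of the zeros of $\zeta$ are zeros of a given $L(s,\chi)$.
- Kirila (see [CGK, §1]) showed, conditionally, that a linear combination of *two* $L$-functions is non-zero at 33% of the zeros.
- Banks and Loftus [BL] showed unconditionally that an arbitrary non-trivial linear combination is non-zero at some zero in each sufficiently high window of length $Te^{-C\sqrt{\log T}}$.

### New results

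**Theorem 1.** Let $J\in\{1,2\}$, and put $C_1=1/3$, $C_2=1/1000$. For every open $O\subset\mathbb R^J$,
$$\liminf_{T\to\infty}\mathbb P_T(X\in O)\ge C_J\,\mathcal N(O).$$
In particular, the lower limit of the left side of (1) is at least $C_J$ times the right side. Moreover, for every $J$, all $a_1,\dots,a_J>0$ and all real $h$,
$$\limsup_{T\to\infty}\mathbb P_T(\mathbf a\cdot X\ge h|\mathbf a|)\le\frac1{\sqrt{2\pi}}\int_h^\infty e^{-x^2/2}\,dx.$$

For $J=2$, even the consequence that $L_1(\rho)L_2(\rho)\neq0$ for a positive proportion of the zeros appears to be new.

Next put $\Delta_j(t)=\sum_{\gamma'}\log^+\frac{3}{|t-\gamma'|\log T}$, where $\gamma'$ runs over the ordinates of the non-trivial zeros of $L_j$. The function $(\log|L_j(\frac12+it)|+\Delta_j(t))/\sigma_T$ extends continuously to all real $t$. Let $X_j^\natural$ be its value at $t=\gamma$.

**Theorem 2.** For every $J$, the law of $(X_1^\natural,\dots,X_J^\natural)$ tends to $\mathcal N$. The following are equivalent:

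1. (1) holds for all $\mathbf a\ne0$ and all $h_1<h_2$;
2. the law of $X$ tends to $\mathcal N$;
3. for every $j\geq1$ and $\epsilon>0$,
$$\mathbb P_T\Big(\eta_j\le\frac{\exp(-\epsilon\sqrt{\log\log T})}{\log T}\Big)\to0 .$$

Since $(\mathscr H)$ implies condition 3, this removes $(\mathscr D)$ from the theorem of [CGK] and weakens $(\mathscr H)$ as far as possible. Our proof is independent of theirs. In the arXiv version of [CGK], Proposition 3.1 compares characteristic functions only at frequencies tending to $0$, which does not suffice for Lévy's theorem. Theorem 2 also fills that gap.

**Theorem 3.** Let $J\ge1$ and $F=c_1L_1+\dots+c_JL_J$, with all $c_j\in\mathbb C\setminus\{0\}$. For every open $O\subset\mathbb R$,
$$\liminf_{T\to\infty}\mathbb P_T\Big(\frac{\log|F(\rho)|}{\sigma_T}\in O\Big)\ge\frac13\,\mathcal N\{x:\max_jx_j\in O\}.$$
For every $\xi\in\mathbb C$ we have $\liminf\mathbb P_T(F(\rho)\ne\xi)\ge\frac13$. If $\xi\ne0$, the bound improves to $\frac13+\frac23\,2^{-J}$.

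**Theorem 4.** Let $m_j(t)$ be the order of $L_j$ at $\frac12+it$. Then
$$\limsup_{T\to\infty}\frac1{N(T)}\sum_{0<t\le T}\min(m_0(t),m_1(t))\le\frac34-\frac9{16(7-2\log2)}=0.6497\ldots$$

This improves the bound $2/3$ when common zeros are counted with their common multiplicity.

I do not prove (1) itself from GRH alone; that would imply that almost no zeros are shared. Nor do I obtain the lower bound of Theorem 1 for $J\ge3$.

### Method

Weighting a central limit theorem by mollified values is an idea of Bui, Evans, Lester and Pratt [BELP]; see also [RS, BFM]. The moment calculation follows the strategy of [CGG2], with main terms arranged as ratios of $L$-functions as in [CS]. Theorem 3 uses the dominant-term argument of Bombieri and Hejhal [BH]. Theorem 4 pairs a mollifier with a long sum over primes, a device Xu [Xu] has used for simple zeros.

For $J=2$, the usual argument would need a mollified fourth moment. We avoid it by using the monotonicity of the completed $L$-function to move slightly to the right. There the mollified $L$-function is close in mean square to a short sum over primes.

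## 2. The weighted moments

Write $\ell=\log T$ and $\delta=3/\ell$. Fix $0<\theta<\frac12$ and put $y=T^\theta$. Define $y_0$ by $\log y_0=\ell\exp(-\sqrt{\log\ell})$. Then
$$(\log\ell)^C\log y_0=o(\ell)\ \text{ for every fixed }C,\qquad \sum_{y_0<p\le T}\frac1p\ll\sqrt{\log\ell}. \tag{2}$$
The small number $\varepsilon>0$ may change from line to line. We write $o_{\mathbb P}(1)$ for a quantity tending to $0$ in $\mathbb P_T$-probability.

For $1\le j\le J$ and $\alpha,\beta\in\{0,\delta\}$, define
$$G_j(t)=\frac1{\sigma_T}\Re\sum_{\substack{p\le y_0\\ p\nmid q_0\cdots q_J}}\frac{\chi_j(p)}{p^{1/2+it}},\qquad G=(G_1,\dots,G_J),$$
$$M_j(s)=\sum_{k\le y}\frac{\mu(k)\chi_j(k)}{k^s}\Big(1-\frac{\log k}{\log y}\Big),\qquad Y_j^{\alpha\beta}(s)=L_j(s+\alpha)M_j(s+\beta).$$
Let $g$ be a fixed real, piecewise $C^1$ function supported in $[0,\vartheta]$, where $\vartheta<1$, with $g(x)\ll x$. For $0\le j\le J$ put
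$$B_j(s)=\sum_{p>y_0}\frac{\chi_j(p)g(\log p/\ell)}{p^s},\qquad \|g\|^2=\int_0^1g(x)^2\frac{dx}x .$$
The notation $\langle V,W\rangle=\kappa$ means that
$$\mathbb E_T\big[V(\rho)\overline{W(\rho)}f(G(\gamma))\big]\to\kappa\int f\,d\mathcal N$$
for every bounded Borel function $f$ on $\mathbb R^J$ that is continuous almost everywhere.

**Proposition 5.** Write $A=\alpha\ell\in\{0,3\}$.

**(a)** $\langle1,1\rangle=1$, $\ \langle B_j,1\rangle=-\mathbf 1_{j=0}\int g$, and $\langle B_i,B_j\rangle=\mathbf 1_{i=j}\|g\|^2$. If $\vartheta<\frac12$, then $\langle B_j^2,B_j^2\rangle=2\|g\|^4$.

**(b)** For $j\ge1$ we have $\langle Y_j^{\alpha\alpha},1\rangle=1$, $\ \langle Y_j^{\alpha\alpha},B_0\rangle=-\int g$, and
$$\langle Y_j^{\alpha\alpha},B_j\rangle=\int_0^1e^{-Ax}\min(1,x/\theta)\,g(x)\frac{dx}x .$$

**(c)** For distinct $i,j\ge1$ we have $\langle Y_i^{\alpha\beta},Y_j^{\alpha\beta}\rangle=1$. The constant $\langle Y_j^{\alpha\beta},Y_j^{\alpha\beta}\rangle$ exists and is finite. For $\beta=\alpha$ it equals
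$$\kappa_A=1+\theta^{-2}\int_0^1e^{-2Ax}dx\int_0^\theta e^{-2Ax}dx.$$

**(d)** If $a_n\ll1$ is supported on prime powers $n\le T^{2/3}$, then $\mathbb E_T|\sum a_nn^{-\rho}|^2\ll1+\sum_p|a_p|^2/p$.

In particular, $\langle1,1\rangle=1$ says that the law of $G(\gamma)$ tends to $\mathcal N$. The proposition is proved in §§4–5.

## 3. Proofs of the theorems

Put
$$R_j=\Big|\frac{L_j(\rho)}{L_j(\rho+\delta)}\Big|,\qquad n_j(t)=\sum_{\gamma'}\frac{\delta^2}{\delta^2+(t-\gamma')^2},\qquad \Omega_j=\{R_j\ge1/\sigma_T\}.$$

**Lemma 6.** The variables $n_j(\gamma)$ are tight, and $R_j\le e^{3/2}+o(1)$ uniformly. Also $X_j^\natural=G_j+o_{\mathbb P}(1)$, and
$$X_j\le G_j+o_{\mathbb P}(1)\ \text{ everywhere},\qquad X_j=G_j+o_{\mathbb P}(1)\ \text{ on }\Omega_j. \tag{3}$$

*Proof.* Let $x=T^{1/3}$, so that $\delta=1/\log x$. Let $\Lambda_x(n)=\Lambda(n)\min(1,2-\log n/\log x)$ for $n\le x^2$. For $\Re s\ge\frac12+\delta$ and $\sqrt T\le t=\Im s\le T$, Selberg's identity ([Se]; compare [Ti, §14.20]) gives
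$$\frac{L_j'}{L_j}(s)=-\sum_{n\le x^2}\frac{\Lambda_x(n)\chi_j(n)}{n^s}+\delta\sum_{\rho'}\frac{x^{\rho'-s}-x^{2(\rho'-s)}}{(s-\rho')^2}+O(x^{1/2-\Re s}).$$
The term involving the zeros $\rho'$ of $L_j$ has modulus at most $2x^{1/2-\Re s}n_j(t)/\delta$. By the Hadamard product, $\Re (L_j'/L_j)(\frac12+\delta+it)=n_j(t)/\delta+O(\ell)$. Since $2/e<1$, these give
$$n_j(t)\ll1+\delta\Big|\sum_{n\le x^2}\frac{\Lambda_x(n)\chi_j(n)}{n^{1/2+\delta+it}}\Big|.$$
Hence $n_j(\gamma)$ is tight, by (d). Integrating the identity horizontally gives
$$\log|L_j(\tfrac12+\delta+it)|=\Re\sum_{1<n\le x^2}\frac{\Lambda_x(n)\chi_j(n)}{n^{1/2+\delta+it}\log n}+O(1+n_j(t)).$$
By (d) and (2), the main term differs from $\sigma_TG_j$ by a quantity of mean square $O(\sqrt{\log\ell})=o(\sigma_T^2)$. Therefore
$$\log|L_j(\rho+\delta)|/\sigma_T=G_j+o_{\mathbb P}(1).$$

The Hadamard product and Stirling's formula also give, for $0<\gamma\le T$,
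$$R_j=(1+O(\delta))(2+\gamma)^{\delta/2}\prod_{\gamma'}\Big(1+\frac{\delta^2}{(\gamma-\gamma')^2}\Big)^{-1/2}.$$
This proves the bound for $R_j$, and (3) follows.

Finally, $\frac12\log(1+u^{-2})=\log^+(1/|u|)+O(1/(1+u^2))$. So $\log R_j+\Delta_j(\gamma)=O(1+n_j(\gamma))$, interpreted by continuity at a common zero. This proves the claim about $X^\natural_j$. ∎

### Proof of Theorem 2

The first assertion follows from Lemma 6 and (a). We have $X_j=X_j^\natural-\Delta_j/\sigma_T$ and
$$\log^+(\delta/\eta_j)\le\Delta_j\le2n_j\log^+(\delta/\eta_j).$$
Since $n_j$ is tight, condition 3 is equivalent to $\Delta_j/\sigma_T=o_{\mathbb P}(1)$ for all $j$. Thus $3\Rightarrow2\Rightarrow1$.

If condition 1 holds, each $X_j$ is asymptotically standard normal, so
$$\mathbb E_T\big[\arctan X_j^\natural-\arctan(X_j^\natural-\Delta_j/\sigma_T)\big]\to0.$$
The integrand is non-negative and $X_j^\natural$ is tight. Hence $\Delta_j/\sigma_T=o_{\mathbb P}(1)$, which is condition 3. ∎

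### Conditional non-vanishing

**Lemma 7.** Let $\mathcal S\subset\mathbb R^J$ be a box of positive volume, and let $\mathbb P'$ be $\mathbb P_T$ conditioned on $G\in\mathcal S$. Then $\liminf\mathbb P'(\Omega_j)\ge\frac13$ for each $j\geq 1$. If $J\ge2$, then $\liminf\mathbb P'(\Omega_1\cap\Omega_2)\ge\frac1{1000}$.

*Proof.* Write $\mathbb E'$ and $\|\cdot\|_2$ for the mean and $L^2$ norm under $\mathbb P'$. Taking $f=\mathbf 1_{\mathcal S}$ shows that $\mathbb E'[V\overline W]\to\langle V,W\rangle$ for each pair in Proposition 5.

*One function.* At $\rho$ we have $|Y_j^{00}|=R_j|Y_j^{\delta0}|$, and $\|Y_j^{\delta0}\|_2\ll1$ by (c). So the complement of $\Omega_j$ contributes $o(1)$ to $\mathbb E'Y_j^{00}$. By (b), (c) and Cauchy–Schwarz,
$$1\le(1+1/\theta)\,\mathbb P'(\Omega_j)+o(1).$$
Now let $\theta\to\frac12$.

*Two functions.* Let $\Omega=\Omega_1\cap\Omega_2$, and pass to a sequence of $T$ along which $\mathbb P'(\Omega)$ tends to its lower limit $P$. We have $|Y_j^{0\delta}|=R_j|Y_j^{\delta\delta}|$. By Lemma 6, $R_1R_2\le e^3+o(1)$ everywhere, and $R_1R_2=o(1)$ off $\Omega$. Hence (c) gives
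$$1+o(1)=\big|\mathbb E'[Y_1^{0\delta}\overline{Y_2^{0\delta}}]\big|\le e^3\,\|Y_1^{\delta\delta}\mathbf 1_\Omega\|_2\,\|Y_2^{\delta\delta}\mathbf 1_\Omega\|_2+o(1). \tag{4}$$

Take $g(x)=xe^{-3x}/\theta$ on $[0,\theta]$, and put $v=\|g\|^2$. Then $\langle Y_j^{\delta\delta},B_j\rangle=v$, so
$$\|Y_j^{\delta\delta}-1-B_j\|_2^2\to\kappa_3-1-v.$$
By (a), $\mathbb E'(|B_j|^2-v)^2\to v^2$. Cauchy–Schwarz therefore gives $\|B_j\mathbf 1_\Omega\|_2^2\le v(P+\sqrt P)+o(1)$. The triangle inequality in (4) now yields
$$1\le e^{3/2}\Big(\sqrt P+\sqrt{v(P+\sqrt P)}+\sqrt{\kappa_3-1-v}\Big). \tag{5}$$

The number $P$ does not depend on $\theta$, so we may let $\theta\to\frac12$. In the limit,
$$v=\frac{1-4e^{-3}}9<0.09,\qquad \kappa_3-1-v=\frac{3e^{-3}-e^{-6}+e^{-9}}9<\frac{e^{-3}}3.$$
If $P\le10^{-3}$, the right side of (5) is less than $4.49\,(0.032+0.055)+0.578<0.97$. This is a contradiction. ∎

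### Proof of Theorem 1

Take finitely many disjoint compact boxes in $O$ whose total Gaussian measure is close to $\mathcal N(O)$. For each such box $\mathcal S$, Lemma 7 shows that the event $\{G\in\mathcal S\}\cap\bigcap_{j\le J}\Omega_j$ has probability at least $C_J\mathcal N(\mathcal S)+o(1)$. By (3), $X\in O$ on this event, apart from a set of probability $o(1)$. Summing over the boxes gives the lower bound. The upper bound follows from the first half of (3). ∎

### Proof of Theorem 3

Approximate $\{x:\max x_j\in O\}$ from inside by disjoint compact boxes, on each of which one coordinate is strictly the largest. Let $\mathcal S$ be such a box, with largest coordinate $x_j$.

On $\{G\in\mathcal S\}\cap\Omega_j$, apart from a set of probability $o(1)$, (3) gives $F(\rho)=(1+o(1))c_jL_j(\rho)$ and $\log|F(\rho)|/\sigma_T\in O$. Lemma 7 now gives the first assertion.

Taking $O=\mathbb R$ settles the case $\xi=0$. For $\xi\neq0$, take $O=(\epsilon,\infty)$ and add the event $\{\max G_j<-\epsilon\}$, on which $F(\rho)=o_{\mathbb P}(1)$ by (3). Letting $\epsilon\to0$ gives the proportion $\frac13(1-2^{-J})+2^{-J}$. ∎

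### Proof of Theorem 4

Define $M_0$ in the same way as the other $M_j$. For real $c$ put
$$V=c(L_1M_1-L_0M_0)+B_1-B_0.$$
At each zero of $L_0L_1$, completing the square gives
$$m_0(2\Re V-|V|^2)+m_1(-2\Re V-|V|^2)\le\frac{(m_0-m_1)^2}{m_0+m_1}\le m_0+m_1-2\min(m_0,m_1).$$
Sum this over $0<t\le T$. At the zeros of $L_0$ we have $V=cY_1^{00}+B_1-B_0$. At the zeros of $L_1$, the function $-V$ has the same form with the two characters exchanged. Both functions have $(1+o(1))N(T)$ zeros in this range.

Apply Proposition 5 to both orderings of the characters. The upper limit $D_*$ in the theorem then satisfies
$$1-D_*\ge2c-c^2\Big(1+\frac1\theta\Big)+2\int_0^1g(x)\Big(1-c-c\min\Big(\frac1x,\frac1\theta\Big)\Big)dx-2\|g\|^2.$$
Choose $g(x)=\frac x2\big(1-c-c\min(1/x,1/\theta)\big)$ on $[0,\vartheta]$, and let $\vartheta\to1$ and $\theta\to\frac12$. The right side tends to
$$2c-3c^2+\frac12\int_0^1x\big(1-c-c\min(1/x,2)\big)^2dx=\frac14+\frac34c-\frac{7-2\log2}4c^2.$$
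Taking $c=3/(14-4\log2)$ gives the theorem. ∎

## 4. Proof of Proposition 5

### 4.1. Reduction to contour integrals

Let $U=T/\lambda$, with $\lambda>0$ fixed. For (a)–(c) it suffices to prove, for every real *polynomial* $f$, that
$$\frac{2\pi}{U\ell}\sum_{\gamma>0}e^{-\gamma/U}V(\rho)\overline{W(\rho)}f(G(\gamma))\to\kappa\int f\,d\mathcal N \tag{6}$$
with the stated constants $\kappa$.

To see this, first take $V=W$. Consider the measure on $[0,1]\times\mathbb R^J$ with mass $e^{-\gamma/T}|V(\rho)|^2/N(T)$ at each point $(e^{-\gamma/T},G(\gamma))$. By (6) with $\lambda=1,2,\dots$, its moments tend to those of $\kappa\,dx\otimes\mathcal N$. That measure is determined by its moments, so the convergence is weak. Test against $x^{-1}\mathbf 1_{x\ge1/e}f$ to obtain $\langle V,V\rangle=\kappa$. For $V\neq W$, apply the same argument to $V\pm W$ and $V\pm iW$.

Expand $f(G(t))=\Pi(\frac12+it)$, where
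$$\Pi(s)=\sum_{(a,b)=1}f_{a,b}(b/a)^{s-1/2}.$$
Here $ab$ is a product of $O(1)$ primes, each at most $y_0$ and not dividing $q_0\cdots q_J$. In a monomial of $f(G)$, a prime that occurs exactly once must divide $ab$. Hence
$$ab\ll T^\varepsilon,\qquad\sum|f_{a,b}|\ll T^\varepsilon,\qquad\sum\frac{|f_{a,b}|}{\sqrt{ab}}\ll(\log\ell)^{O(1)}. \tag{7}$$

Write $W^*(s)=\overline{W(1-\bar s)}$, and put
$$\Phi=VW^*\Pi,\qquad K=L_0'/L_0,\qquad \omega(s)=e^{i(s-1/2)/U}.$$
Fix $t_0\in[1,2]$ that is not an ordinate of $L_0$, and define
$$I(\Psi)=\frac1{iU}\int_{1+\varepsilon+it_0}^{1+\varepsilon+i\infty}\Psi(s)\omega(s)\,ds.$$

Integrate $K\Phi\omega$ around the half-strip $-\varepsilon\le\Re s\le1+\varepsilon$, $\Im s\ge t_0$. All our Dirichlet polynomials have length at most $T^{1-c}$ for some fixed $c>0$. So the bottom edge and the zeros below it contribute $O(T^{1-c+\varepsilon})$. On the left edge use the functional equation for $K$, and move its gamma-factor term to the critical line. The left side of (6) becomes
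$$\frac1{U\ell}\int_{t_0}^\infty(\log t+O(1))\Phi(\tfrac12+it)e^{-t/U}dt+\frac{I(K\Phi)+\overline{I(K\Phi^*)}}\ell+o(1).$$
In the same way, $I(\Phi)=U^{-1}\int_{t_0}^\infty\Phi(\frac12+it)e^{-t/U}dt+o(1)$.

Below we evaluate $I(\Phi)$ directly. Those evaluations, for the pairs $(V,V)$ and $(W,W)$ and the polynomial $1+f^2$, give
$$\limsup_{T\to\infty} U^{-1}\int_{t_0}^\infty|\Phi(\tfrac12+it)|e^{-t/U}dt\le C,$$
with $C$ independent of $\lambda$. This lets us replace $\log t+O(1)$ by $\ell$. Indeed, for fixed small $\eta>0$, the range $t\le\eta T$ costs $O(\eta)$, by the bound with $\lambda=1/\eta$. The remaining range costs $O_\eta(1/\ell)$, by the bound with $\lambda$ halved. Thus the left side of (6) equals
$$I(\Phi)+\ell^{-1}I(K\Phi)+\ell^{-1}\overline{I(K\Phi^*)}+o(1). \tag{8}$$

We prove the following lemma in §5.

**Lemma 8.** Let $W=Y_j^{\alpha\beta}$, and let $V$ be $1$, $B_i$ or $Y_i^{\alpha\beta}$. Then $I(K\Phi)=o(\ell)$. If $V=Y_i^{\alpha\beta}$, then $I(\Phi)=\kappa f_{1,1}+o(1)$, with $\kappa$ as described in (c) and independent of $\lambda$.

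### 4.2. Diagonal terms

Let $\mathcal A_1(s)=\sum a_nn^{-s}$ and $\mathcal A_2(s)=\sum_{n\le H}b_nn^{-s}$ have coefficients $O_\epsilon((nT)^\epsilon)$ for every $\epsilon>0$, where $H\le T$. Termwise integration, using $\int_{t_0}^\infty(m/n)^{it}e^{-t/U}dt\ll1/|\log(m/n)|$, gives
$$I(\mathcal A_1\mathcal A_2^*)=\sum_{n\le H}\frac{a_n\bar b_n}n+O(HT^{\varepsilon-1}).$$

Let $Z_p$ be independent and uniform on the unit circle, and extend $Z_n$ completely multiplicatively. Replace $n^{-it}$ by $Z_n$ in $V$, $W$ and $G$ on the critical line, and put
$$D=\frac1\ell\sum_{n\le T}\frac{\Lambda(n)\chi_0(n)Z_n}{\sqrt n}.$$
If $W$ is a Dirichlet polynomial of length at most $T^{1-c}$, the last estimate says that
$$I(\Phi)=\mathbb E[V\overline Wf(G)]+o(1),\qquad\ell^{-1}I(K\Phi)=-\mathbb E[DV\overline Wf(G)]+o(1). \tag{9}$$
Here $V$ may be a formal series, since only finitely many of its terms contribute.

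**Proof of (a) and (d).** When $V$ and $W$ are both polynomials, (8) equals
$$\mathbb E[V\overline Wf(G)(1-D-\overline D)]+o(1). \tag{10}$$
The vector $(G,B_0,\dots,B_J,D)$ is a sum over $p$ of independent centred terms that are uniformly $o(1)$, with bounded total variance. Its cumulants of order at least $3$ therefore tend to $0$. So its joint moments tend to those of a Gaussian vector with the limiting covariances.

By (2) and the prime number theorem in progressions, $G$ has limiting law $\mathcal N$ and is asymptotically independent of the other coordinates. Those coordinates are circular complex Gaussians in the limit, with
$$\mathbb E[B_i\overline{B_j}]\to\mathbf 1_{i=j}\|g\|^2,\qquad\mathbb E[B_j\overline D]\to\mathbf 1_{j=0}\int g.$$
This proves (a). It also shows that $f_{1,1}=\mathbb Ef(G)\to\int f\,d\mathcal N$.

For (d), take $f=1$ and $\lambda=1$, and let $V=W$ be the given polynomial divided by $(1+\sum|a_p|^2/p)^{1/2}$. Its random model has bounded fourth moment, and $\mathbb E|D|^2\ll1$. So (10) is $O(1)$.

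**Proof of (b).** Take $V=Y_j^{\alpha\alpha}$, and $W=1$ or $W=B_i$. The third term of (8) is $o(1)$ by Lemma 8. By (9), the first two terms give $\mathbb E[(1-D)V\overline Wf(G)]+o(1)$.

Write $(1-D)V=\sum c(n)Z_n/\sqrt n$. The $n$th Dirichlet coefficient of $V$ is
$$\chi_j(n)n^{-\alpha}\sum_{k\mid n}\mu(k)\Big(1-\frac{\log k}{\log y}\Big)^+.$$
Suppose $n$ has $O(1)$ prime factors and $p\mid n$. Pairing $k$ with $kp$ shows that this coefficient is $O(\log p/\ell)$. The same bound follows for $c(n)$.

By (2) and (7), the terms with $ab>1$ therefore contribute $o(1)$. What remains is $f_{1,1}$ if $W=1$. If $W=B_i$, it is
$$f_{1,1}\sum_{p>y_0}\frac{\bar\chi_i(p)g(\log p/\ell)}p\Big(\chi_j(p)p^{-\alpha}\min\Big(1,\frac{\log p}{\log y}\Big)-\chi_0(p)\frac{\log p}\ell\Big).$$
Partial summation gives (b).

**Proof of (c).** This follows from (8) and Lemma 8. ∎

## 5. Proof of Lemma 8

We use two standard consequences of GRH (see [IK, §5.7]). Let $\psi$ be a character modulo $Q$, and let $s$ have $\Re s\ge\frac12+\varepsilon$ and imaginary part $t$.

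- $L(s,\psi)$, $1/L(s,\psi)$ and $(L'/L)(s,\psi)$ are $O((Q(2+|t|))^\varepsilon)$. If $\psi$ is principal, we require $|s-1|\ge\frac14$.
- By Perron's formula, $\sum_{n\le x}\mu(n)\psi(n)n^{-s}\ll(xQ(2+|t|))^\varepsilon$. The same bound holds for $\sum_{p\le x}\psi(p)p^{-s}$ if $\psi$ is non-principal.

Write $\chi=\chi_j$, $q=q_j$ and $e(x)=e^{2\pi ix}$. We treat $I(K^m\Phi)$ for $m=0$ and $m=1$ together.

### Step 1. Passing to additive twists

Put
$$K(s+\alpha)^mV(s+\alpha)L(s,\chi)=\sum_nd(n)n^{-s},\qquad x_k=\mu(k)\bar\chi(k)k^{\alpha-\beta}\Big(1-\frac{\log k}{\log y}\Big)^+.$$
Replace $s$ by $s+\alpha$ in the integral. We have $W^*(s+\alpha)=L(1-s,\bar\chi)\sum_kx_kk^{s-1}$ and
$$L(1-s,\bar\chi)=\tau(\bar\chi)q^{s-1}(2\pi)^{-s}\Gamma(s)\big(e^{-\pi is/2}+\chi(-1)e^{\pi is/2}\big)L(s,\chi).$$
The term $e^{\pi is/2}$ is exponentially small for $t>0$. Also
$$\omega(s+\alpha)=(1-i/U)^{-s}+O(U^{-1}e^{-t/(2U)}).$$
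After these replacements the integrand decays exponentially for $t<0$, so we may extend the integral to the whole line. Use $\frac1{2\pi i}\int\Gamma(s)z^{-s}ds=e^{-z}$ for $\Re z>0$. With $Q=qkb$, this gives
$$I(K^m\Phi)=\frac{2\pi\tau(\bar\chi)}{qU}\sum_{a,b}f_{a,b}\Big(\frac ba\Big)^{\alpha-\frac12}\sum_{k\le y}\frac{x_k}k\sum_nd(n)\,e\Big(-\frac{an}Q\Big)e^{-2\pi an/(QU)}+O(yT^{\varepsilon-1/2}). \tag{11}$$
The error bound uses $\Gamma(s)e^{-\pi is/2}\ll t^{1/2+\varepsilon}$ and $\sum_k|x_kk^{s-1}|\ll y^{1+\varepsilon}$ on the line of integration. It is $o(1)$ because $\theta<\frac12$.

### Step 2. Isolating the poles

For $\psi$ modulo $Q$ put
$$\mathfrak g_\psi(n;Q)=\frac1{\varphi(Q)}\sum_{r\bmod Q}\bar\psi(r)e(-nr/Q).$$
By orthogonality, $\sum_\psi\mathfrak g_\psi(n;Q)=e(-n/Q)$ and $\sum_\psi|\mathfrak g_\psi(n;Q)|^2=1$. Hence $\sum_\psi|\mathfrak g_\psi(n;Q)|\le\sqrt Q$. Also $\mathfrak g_\psi(nn';Q)=\psi(n')\mathfrak g_\psi(n;Q)$ whenever $(n',Q)=1$.

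Suppose $\psi$ is induced by one of $\bar\chi_0,\dots,\bar\chi_J$. Let $\mathfrak q$ be $q$ times its conductor, and write the squarefree number $k$ as $k_0k_1$, with $k_0\mid\mathfrak q$ and $(k_1,\mathfrak q)=1$. The conductor of $\psi$ divides $qk_0$. The Chinese remainder theorem gives
$$\mathfrak g_\psi(n;Q)=\bar\psi(k_1b)\,\mathfrak g_\psi(n;qk_0)\,\frac{c_{k_1b}(n)}{\varphi(k_1b)}\ll\frac{(n,Q)}{\varphi(Q)}. \tag{12}$$
Here $c_r(n)$ is Ramanujan's sum, and $\bar\psi(k_1b)$ is the value of the primitive character.

The sum over $n$ in (11) equals
$$\frac1{2\pi i}\int_{(2)}\Gamma(s)\Big(\frac{QU}{2\pi}\Big)^s\sum_{\psi\bmod Q}E_\psi(s)\,ds,\qquad E_\psi(s)=\sum_n\frac{d(n)\mathfrak g_\psi(an;Q)}{(an)^s}.$$
Split each variable of the convolution $d$ into a part dividing $Q^\infty$ and a part coprime to $Q$. The sums over the first parts converge absolutely and are $O(T^\varepsilon)$ for $\Re s\ge\frac12$. The second parts give the twists by $\psi$ of the $L$-functions, of $K$, and of the Möbius or prime sum. This continues $E_\psi$ meromorphically to $\Re s>\frac12$.

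On $\Re s=\frac12+\varepsilon$, each of these twists is $O((T(2+|t|))^\varepsilon)$, with one exception. If $V=B_i$ and $\chi_i\psi$ is principal, we bound the prime sum trivially by $O(T^{\vartheta/2})$ and use (12) for that single $\psi$. Altogether,
$$\sum_\psi|E_\psi(s)|\ll(T(2+|t|))^\varepsilon\big(Q^{1/2}+T^{\vartheta/2}Q^{-1/2}\big).$$
So the integral over this line contributes $O(T^{\varepsilon-1/2}(y+T^{\vartheta/2}))=o(1)$ to (11).

In moving to this line we meet poles only in three cases:

- $\psi$ is induced by $\bar\chi$, with a pole at $s=1$;
- $V=Y_i^{\alpha\beta}$ and $\psi$ is induced by $\bar\chi_i$, with a pole at $s=1-2\alpha$;
- $m=1$ and $\psi$ is induced by $\bar\chi_0$, with a pole at $s=1-\alpha$.

From now on $\psi$ denotes one of these primitive characters. We write the residues as an integral over the circle $|s-1|=10/\ell$.

The residues are linear in $V$. So the case $V=B_i$ reduces to $V=1$, on replacing $a$ by $ap$ and summing with weights $\chi_i(p)g(\log p/\ell)p^{-1/2}$. The last bound in (7) is preserved, because $\sum_p|g(\log p/\ell)|/p\ll1$. When $m=1$ we therefore allow $a$ one extra prime factor in $(y_0,T]$.

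### Step 3. An Euler product

On the line $\Re u=30/\ell$ put
$$d\nu(u)=\frac{y^{u+\alpha-\beta}\,du}{2\pi i\,(u+\alpha-\beta)^2\log y}.$$
Then
$$h(x):=\int e^{-ux}d\nu(u)=e^{(\alpha-\beta)x}\Big(1-\frac x{\log y}\Big)^+.$$
Thus $x_k=\mu(k)\bar\chi(k)\int k^{-v}d\nu(v)$. Similarly $d(n)=\partial_z^m\int d_{u,z}(n)\,d\nu(u)\big|_{z=0}$, where
$$\sum_n\frac{d_{u,z}(n)}{n^s}=L(s,\chi)\,\frac{L_i(s+2\alpha)}{L_i(s+2\alpha+u)}\,\frac{L_0(s+\alpha+z)}{L_0(s+\alpha)}.$$
For $V=1$, set $u=0$ and omit the $u$-integral, here and below.

The residues contribute $\sum_\psi\sum_{a,b}f_{a,b}\mathcal R_\psi(a,b)$ to (11), where
$$\mathcal R_\psi(a,b)=\frac1{2\pi i}\oint\Gamma(s)\Big(\frac{qU}{2\pi}\Big)^{s-1}\iint\partial_z^m\mathcal F\big|_{z=0}\,d\nu(u)\,d\nu(v)\,ds, \tag{13}$$
$$\mathcal F=\tau(\bar\chi)\Big(\frac ba\Big)^{\alpha-\frac12}\sum_k\frac{\mu(k)\bar\chi(k)(kb)^s}{k^{1+v}}\sum_n\frac{d_{u,z}(n)\mathfrak g_\psi(an;qkb)}{(an)^s}.$$
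The sum is over those $k$ for which the conductor of $\psi$ divides $qk$. The inner sum is understood by continuation in $s$.

By (12), for $1<\Re s\le1+10/\ell$ and small $z$,
$$\mathcal F=\mathcal F_{\mathfrak q}\,(b/a)^{\alpha-1/2}\prod_{p\nmid\mathfrak q}\mathcal F_p.$$
The factor $\mathcal F_{\mathfrak q}$ collects $\tau(\bar\chi)$ and the primes dividing $\mathfrak q$, and is $O(1)$. For $\psi=\bar\chi$ it equals $\tau(\bar\chi)\tau(\chi)\chi(-1)/\varphi(q)=q/\varphi(q)$.

To describe the other factors, let $r=\operatorname{ord}_p(b/a)$ and $x=\psi(p)p^{-s}$, and set $d_{u,z}(p^n)=0$ for $n<0$. Then
$$\mathcal F_p=S_r-\frac{\bar\chi(p)}{p^{1+v}}S_{r+1},\qquad S_r=\sum_{n\ge r}d_{u,z}(p^n)x^{n-r}-\frac{d_{u,z}(p^{r-1})}{(p-1)x}. \tag{14}$$
On the circle, and for $|z|\le 1/\ell$, we have $S_1/S_0\ll p^{10/\ell}$. So the $k$-sum converges absolutely there, which justifies the interchanges leading to (13).

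For $p\nmid\mathfrak qab$, (14) gives
$$\mathcal F_p=1+\frac{d_{u,z}(p)\psi(p)}{p^s}+\frac{\overline{\chi\psi}(p)}{p^{2+v-s}}-\frac{\bar\chi(p)d_{u,z}(p)}{p^{1+v}}+O(p^{-3/2}),$$
where
$$d_{u,z}(p)=\chi(p)+\chi_i(p)p^{-2\alpha}(1-p^{-u})+\chi_0(p)p^{-\alpha}(p^{-z}-1).$$
Hence $\mathcal F=\mathcal A\,\mathcal Z_1\mathcal Z_2\mathcal Z_3$, where, with Euler factors at $p\mid\mathfrak q$ omitted,
$$\mathcal Z_1=\frac{L(s,\chi\psi)L(2+v-s,\overline{\chi\psi})}{\zeta(1+v)},$$
$$\mathcal Z_2=\frac{L(s+2\alpha,\chi_i\psi)}{L(s+2\alpha+u,\chi_i\psi)}\cdot\frac{L(1+2\alpha+u+v,\chi_i\bar\chi)}{L(1+2\alpha+v,\chi_i\bar\chi)},$$
$$\mathcal Z_3=\frac{L(s+\alpha+z,\chi_0\psi)}{L(s+\alpha,\chi_0\psi)}\cdot\frac{L(1+\alpha+v,\chi_0\bar\chi)}{L(1+\alpha+v+z,\chi_0\bar\chi)}.$$
The Euler product $\mathcal A$ converges absolutely and uniformly for $|s-1|\le10/\ell$ and $|z|\le1/\log y_0$.

In that region, (14) gives $\mathcal F_p\ll1$ for $p\mid b$, since then $p\le y_0$. For $p\mid a$ we have $r<0$ and $S_r=x^{-r}S_0$, so $\mathcal F_p\ll p^r$. With Cauchy's estimate, we obtain at $z=0$
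$$\mathcal A\ll(ab)^{-1/2},\qquad\partial_z\mathcal A\ll(ab)^{-1/2}\log y_0. \tag{15}$$

Now take $m=0$ and $\psi=\bar\chi$. At $(s,\alpha,u,v,z)=(1,0,0,0,0)$ we have $d_{u,z}(p^n)=\chi(p)^n$. Then $S_r=0$ for $r\ge1$, and $S_r=(\chi(p)p)^r(1-1/p)^{-1}$ for $r\le0$. So $\mathcal F_p=0$ if $p\mid ab$. Otherwise $\mathcal F_p=(1-1/p)^{-1}$, which is the Euler factor of $\mathcal Z_1\mathcal Z_2\mathcal Z_3$ at that point.

Write $|u|_*=\min(1,|u|)$. Using $p^{-u}-1\ll|u|_*\log p$, and likewise for $v$, $s-1$ and $\alpha$, we get
$$\mathcal A=\frac q{\varphi(q)}\mathbf 1_{ab=1}+O\big((ab)^{-1/2}(|u|_*+|v|_*)\log y_0\big). \tag{16}$$

### Step 4. Estimating the residues

On the contours of (13), the following bounds hold up to a factor $(2+|u|)^\varepsilon(2+|v|)^\varepsilon$.

- $\mathcal Z_1\ll\ell$ if $\psi=\bar\chi$, and $\mathcal Z_1\ll|v|_*$ otherwise.
- If $V=1$, then $\mathcal Z_2=1$. Otherwise its first quotient is $O(\ell|u|_*)$ if $\psi=\bar\chi_i$, and $O(1)$ if not. Its second quotient is $O(|v|_*/|u+v|_*)$ if $i=j$, and $O(1)$ if not.
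- At $z=0$ we have $\mathcal Z_3=1$. Its $z$-derivative is $O(\ell)$ if $\psi=\bar\chi_0$, and $O(1)$ otherwise. This uses $\chi_0\ne\chi$.

Consequently, in every case, $\mathcal Z_1\mathcal Z_2\mathcal Z_3$ and its $z$-derivative at $z=0$ are $O(\ell\,\mathfrak m)$, where
$$\mathfrak m=(2+|u|)^\varepsilon(2+|v|)^\varepsilon\Big(1+\frac{\ell|u|_*|v|_*}{|u+v|_*}\Big).$$
We have $|d\nu(u)|\ll|du|/(\ell|u|^2)$. So the integrals of $1$, $|u|_*$ and $|u|_*^2/|u+v|_*$ against $(2+|u|)^\varepsilon|d\nu(u)|$ are $O(1)$, $O(\ell^{-1}\log\ell)$ and $O(\ell^{-1}\log\ell)$ respectively. Since also $|u+v|_*\gg1/\ell$,
$$\iint\mathfrak m\,|d\nu||d\nu|\ll\log^2\ell,\qquad\iint(|u|_*+|v|_*)\,\mathfrak m\,|d\nu||d\nu|\ll\frac{\log^2\ell}\ell. \tag{17}$$

**The case $m=1$.** The circle has length $O(1/\ell)$, so (15) and (17) give
$$\mathcal R_\psi(a,b)\ll(ab)^{-1/2}\log y_0\log^2\ell.$$
By (2) and (7), $I(K\Phi)=o(\ell)$.

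**The case $m=0$, $V=Y_i^{\alpha\beta}$.** If $\psi=\bar\chi_i\ne\bar\chi$, the listed bounds give $\mathcal R_\psi\ll(ab)^{-1/2}\ell^{-2}\log^2\ell$, which is negligible. If $\psi=\bar\chi$, the error term in (16) contributes $o(1)$ in total, by (2), (7) and (17). Only $a=b=1$ remains.

Put $w=s-1$. For $|u|,|v|\le1$,
$$\Gamma(s)\Big(\frac{qU}{2\pi}\Big)^{w}\frac q{\varphi(q)}\mathcal Z_1\mathcal Z_2=T^w\mathcal Z_0\,\big(1+O(|u|+|v|)\big),$$
where
$$\mathcal Z_0=\frac v{w(v-w)}\times\begin{cases}1,&i\ne j,\\[2pt] \dfrac{(w+2\alpha+u)(2\alpha+v)}{(w+2\alpha)(2\alpha+u+v)},&i=j.\end{cases}$$
By (17), the relative error contributes $o(1)$. So does the region $\max(|u|,|v|)>1$ in the original integral.

That region also contributes $o(1)$ to the integral of $T^w\mathcal Z_0$. This follows from $\mathcal Z_0\ll\ell(1+\ell|uv|/|u+v|)$ and
$$\int\frac{|dv|}{|v||u+v|}\ll\frac{\log(\ell|u|)}{|u|}\qquad(|u|>1).$$

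The pole $w=v$ lies outside the circle. The residues at $w=0$ and $w=-2\alpha$ give
$$\frac1{2\pi i}\oint T^w\mathcal Z_0\,dw=1+\mathbf 1_{i=j}\,\frac{uv}{2\alpha+u+v}\int_0^\ell e^{-2\alpha x}dx.$$
Finally, $\int d\nu=h(0)=1$. Write $(2\alpha+u+v)^{-1}=\int_0^\infty e^{-(2\alpha+u+v)x}dx$ and apply Plancherel's theorem. We find $I(\Phi)=\kappa f_{1,1}+o(1)$, with
$$\kappa=1+\mathbf 1_{i=j}\int_0^\ell e^{-2\alpha x}dx\int_0^{\log y}e^{-2\alpha x}h'(x)^2\,dx.$$
Rescaling $x$ by $\ell$ shows that $\kappa$ depends on neither $T$ nor $\lambda$. For $i=j$ and $\beta=\alpha$ we have $h'=-1/\log y$, so $\kappa=\kappa_A$. This proves Lemma 8. ∎
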